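# Maximally writhed real algebraic links in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viro's encomplexed writhe of a real algebraic link of odd dimension $n$ in $\mathbb{RP}^{2n+1}$ is bounded by the number $N$ of apparent double points. We classify up to isotopy the links in $\mathbb{RP}^7$ which attain this bound with $N\ge2$. Such a link consists of $r$ projective spaces and $s$ spheres, the pair $(r,s)$ determines it up to isotopy and reflection, and $N=\binom{r+2s}{2}+s+1$. Every pair $(r,s)\neq(0,0)$ is realized by a maximally writhed link in every odd dimension $n\ge3$.

## 1. Introduction and statement of the main results

Let $n$ be odd, let $V=\mathbb R^{2n+2}$ be oriented, and let $\mathbb P=\mathbb P(V_{\mathbb C})$. A *real algebraic link* of dimension $n$ is the non-empty real locus $L=\mathbb RX$ of a smooth irreducible $n$-dimensional real subvariety $X\subset\mathbb P$. All our links are oriented. Let $N$ be the number of double points of a generic projection of $X$ to $\mathbb P^{2n}$. The *encomplexed writhe* $w_\lambda(L)$ is a signed count of the real ones. We call $L$ an *$MW_\lambda$-link* if $|w_\lambda(L)|=N>0$.

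Viro [13] introduced this invariant for curves and pointed out that it extends to all odd $n$. Ekholm [4] developed the extension. For $n=1$, Mikhalkin and Orevkov [9] showed that the $MW_\lambda$-links are, up to isotopy and reflection, certain links $W_g(a_0,\dots,a_g)$, where the $a_i$ are arbitrary positive integers. In [10] they characterized the same links by the osculating framing. Here we solve the classification problem in the next dimension, $n=3$, and construct the corresponding links for all odd $n\geq 3$.

We now fix the signs. A *chord* is a subscheme $\xi\subset X$ of length two, and $\langle\xi\rangle$ is the line spanned by it. A real chord is *hyperbolic* (two real points), *solitary* (two conjugate points), or *tangent*. Let $T_x\subset V_{\mathbb C}$ be the tangent space along $x$ to the cone over $X$. Its dimension $n+1$ is even, so for $x\in L$ the orientation of $L$ orients the real part of $T_x$. The *local writhe* of a hyperbolic or a solitary chord is, respectively,

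$$
\operatorname{sign}\det(T_x,T_y),\qquad
-\operatorname{sign}\det(\operatorname{Re}e_0,\dots,\operatorname{Re}e_n,\operatorname{Im}e_0,\dots,\operatorname{Im}e_n),
\tag{1}
$$

where $e_0,\dots,e_n$ is any complex basis of $T_x$. Then $w_\lambda(L)$ is the sum of the local writhes of all real chords whose lines pass through a generic real point. Lemma 2.1 below shows that it does not depend on the point.

Let $S$ be the sphere of rays in $V$. The components of the preimage of $L$ in $S$ are called the *lifts* of $L$. The preimage of a component of $L$ is either one lift or two antipodal lifts. Let $r$ and $s$ be the numbers of components of these two kinds. Thus there are $D=r+2s$ lifts.

**Theorem 1.** *Let $L\subset\mathbb{RP}^7$ be a three-dimensional real algebraic link with $w_\lambda(L)=N\ge2$. Then:*

*(a) $N=\binom D2+s+1$. The linking number of two distinct lifts is $2$ if they are antipodal, and $1$ otherwise.*

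*(b) Every lift is a $3$-sphere, and $L$ consists of $r$ copies of $\mathbb{RP}^3$ and $s$ copies of $S^3$.*

*(c) The pair $(r,s)$ determines the oriented link $L$ up to isotopy.*

**Theorem 2.** *For every odd $n\ge3$ and all $r,s\ge0$ with $D=r+2s>0$, there is a real algebraic link of degree $D+2n$ in $\mathbb{RP}^{2n+1}$ which consists of $r$ copies of $\mathbb{RP}^n$ and $s$ copies of $S^n$ and satisfies $w_\lambda=N=\binom D2+s+1$.*

**Remark.** The numbers in Theorem 1(a) are those of $W_g(a_0,\dots,a_g)$ with $r$ entries equal to $1$ and $s$ entries equal to $2$. So the entries $a_i\ge3$ have no counterpart in $\mathbb{RP}^7$. In particular, a maximally writhed *knot* in $\mathbb{RP}^7$ has $N=1$ or $N=3$, whereas in $\mathbb{RP}^3$ such knots exist in every degree $d\geq3$.

If $N=1$, maximality is automatic. The complex threefolds with $N=1$ are classified in [2]. We do not prove Theorem 1 for $n\ge5$, although §§2 and 3 apply to all odd $n\ge 3$.

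As in [9, 10], the starting point is that maximality forces all double points to be real and of the same sign. Following the treatment of curves by Agostini and Kummer [1], we regard $w_\lambda$ as the degree of the secant map. Kummer and Shamovich [8] proved that a finite morphism of smooth varieties with totally real fibers is unramified at real points, and our argument is modelled on this fact. The new difficulty is that the secant map need not be finite, and most of the work goes into describing what it contracts. The examples in Theorem 2 extend Edge's varieties [3], which correspond to $(r,s)=(1,0)$. Compare also the hyperbolic conic bundles of [7].

From now on $n\ge3$. The word *generic* means "outside a proper Zariski closed subset".

## 2. The secant map

The chords form the smooth Hilbert scheme $X^{[2]}$. Put

$$
\Sigma=\{(\xi,p)\mid \xi\in X^{[2]},\ p\in\langle\xi\rangle\},\qquad
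\psi(\xi,p)=p,\qquad Z=\{(\xi,p)\mid p\in\xi\}.
$$

Then $\Sigma$ is a smooth irreducible projective variety of dimension $2n+1$, and $\psi:\Sigma\to\mathbb P$ has degree $N$. We assume that $N>0$.

**Lemma 2.1.** *(a) If $\xi=\{x,y\}$ with $x\ne y$, and $p\notin\xi$, then the image of $d\psi$ at $(\xi,p)$ is $(T_x+T_y)/p$. The critical locus of $\psi$ is the union of $Z$ and the preimage of a closed subset of $X^{[2]}$.*

*(b) The manifold $\mathbb R\Sigma\setminus Z$ has an orientation for which the local degree of $\psi$ at a regular point with a non-tangent chord is the local writhe of that chord.*

*Proof.* We work with affine cones. Let $\gamma(z)\in V_{\mathbb C}$ be a local parametrization of $X$, and let $e(z)=(\gamma,\partial_1\gamma,\dots,\partial_n\gamma)$. Near a reduced chord, $\psi$ is given by $\alpha\gamma(z)+\alpha'\gamma(z')$. Its Jacobian is

$$\pm(\alpha\alpha')^n\det(e(z),e(z')).$$

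Near a tangent chord, put

$$z,z'=c\pm uv,\qquad v=(1,v_2,\dots,v_n),\qquad \alpha,\alpha'=\tfrac12(\lambda\pm\mu/u),\qquad \tau=u^2.$$

Then $(c,v,\tau,\lambda,\mu)$ are coordinates. The change of coordinates has Jacobian $\mathrm{const}\cdot u^{n-3}$, so the Jacobian of $\psi$ becomes

$$
\mathrm{const}\cdot(\lambda^2\tau-\mu^2)^n\,\Phi(c,v,\tau),\qquad \Phi=u^{-n-3}\det(e(z),e(z')).
$$

Here $\lambda^2\tau=\mu^2$ is the equation of $Z$. These formulas give (a).

Regular points are dense in $\mathbb R\Sigma$. So for (b) it suffices to find, near each point of $\mathbb R\Sigma\setminus Z$, a chart in which the sign of the Jacobian is a constant times the local writhe. For hyperbolic chords, use the first chart. For solitary chords, use $(z,\alpha)\mapsto\operatorname{Re}(\alpha\gamma(z))$. For tangent chords, use the second chart. If $\tau>0$, then $\operatorname{sign}\Phi$ is the first expression in (1). If $\tau<0$, then

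$$\Phi=-2^{n+1}|u|^{-n-3}\det(\operatorname{Re}e(z),\operatorname{Im}e(z)),$$

whose sign is the second expression. $\square$

Let $\Sigma^+\to S$ be the pull-back of $\mathbb R\Sigma\setminus Z\to\mathbb{RP}^{2n+1}$. This map is proper over the complement of the lifts $\Lambda_1,\dots,\Lambda_D$, and this complement is connected. Hence each component of $\Sigma^+$ has a degree, and $w_\lambda(L)$ is the sum of these degrees.

A point of $\Sigma^+$ with a hyperbolic chord is represented by a sum $x+y$, where $x$ and $y$ are vectors in the cones over two lifts $\Lambda_i$ and $\Lambda_j$. If $\Lambda_j\ne-\Lambda_i$, we denote the set of such points by $\Sigma_{ij}=\Sigma_{ji}$. Here $i=j$ is allowed. Let $\Sigma_0$ be the rest of $\Sigma^+$.

**Lemma 2.2.** *The components of $\Sigma^+$ are $\Sigma_0$ and the $\Sigma_{ij}$. Their number is $\binom D2+s+1$. Moreover,*

$$
\deg\Sigma_{ij}=\operatorname{lk}(\Lambda_i,-\Lambda_j)\quad(i\ne j),\qquad
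2\deg\Sigma_{ii}=\operatorname{lk}(\Lambda_i,-\Lambda_i).
\tag{2}
$$

*Proof.* For each pair of lifts, the corresponding hyperbolic points form an open connected set, because the diagonals have codimension $n\geq 3$. Such points can approach a tangent chord outside $Z$ only when the rays of $x$ and $y$ become opposite. Thus each $\Sigma_{ij}$ is also closed.

The solitary points form a connected set, since $X\setminus L$ is connected. The tangent points lie in its closure. Each remaining set of hyperbolic points is joined to it across $\tau=0$. So $\Sigma_0$ is connected.

The number of the $\Sigma_{ij}$ is $\binom{D+1}2-(r+s)=\binom D2+s$. Finally, $\operatorname{lk}(\Lambda,-\Lambda')$ is the degree of the map from the join $\Lambda*\Lambda'$ to $S$ given by $x+y$, with signs as in (1). For $\Lambda=\Lambda'$ this map counts each chord twice. $\square$

## 3. Critical values of the secant map

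In §§3–5 we assume that $w_\lambda(L)=N>0$. Then all $N$ preimages of a generic real point are real and have positive local degree. Consequently,

$$
\text{the Jacobian of $\psi$ does not change sign near any point of }\mathbb R\Sigma\setminus Z.
\tag{3}
$$

Let $W\not\subset X$ be an irreducible subvariety of $\mathbb P$ of codimension $c\in\{1,2,3\}$ whose real points are Zariski dense. Let $\pi:Y\to\mathbb P$ be the blow-up of $W$, considered away from the singularities of $W$, and let $E$ be its exceptional divisor. For $c=1$ this means that $\pi$ is the identity and $E=W$. The real points of $E$ are Zariski dense.

**Lemma 3.1.** *Let $q$ be a generic real point of $E$. There are real holomorphic germs $\sigma_1,\dots,\sigma_N:(Y,q)\to\Sigma$ with $\psi\sigma_j=\pi$ whose values at a generic point $q'$ are the $N$ preimages of $\pi(q')$. For each $j$, either $\sigma_j(q)$ is a regular point of $\psi$, or $c=3$ and $\sigma_j$ is a local isomorphism.*

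*Proof.* Let $\Gamma$ be the normalization of the closure of the graph of $\pi^{-1}\psi$. Over a neighborhood of $q$, the variety $\Gamma$ is smooth and the map $\Gamma\to Y$ is finite. Its local form is $(z,\theta)\mapsto(\pm z^k,\theta)$, where the first coordinate defines $E$.

The points over $q$ are limits of preimages of generic real points, so they are real. If $k\ge2$, then an open set of real points near $q$ would have non-real preimages. Hence $k=1$, and the local sections of $\Gamma\to Y$ give the $\sigma_j$.

Let $J$ be the Jacobian of $\psi$, and let $z=0$ be an equation of $E$. By the chain rule,

$$(J\circ\sigma_j)\cdot\operatorname{Jac}\sigma_j=z^{c-1}\cdot\text{unit}.$$

So each factor is a power of $z$ times a unit. Since $\pi(q)\notin X$, property (3) shows that the exponent in the first factor is even. Either it is $0$, or it is $2=c-1$, in which case $\operatorname{Jac}\sigma_j$ is a unit. $\square$

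We will twice use the following observation. Let $B$ be a small ball centered at $\pi(q)$. Suppose that each $\sigma_j(q)$ lies in a component of $\psi^{-1}(B)$ of degree one over $B$. Then these $N$ components are distinct. There are no other components, because each component has positive degree and the total degree is $N$.

Let $\Delta\subset\mathbb P$ be the set of critical values of the complex map $\psi$. It contains $X$.

**Proposition 3.2.** *The set $\mathbb R\Delta$ has codimension at least $3$ in $\mathbb{RP}^{2n+1}$.*

*Proof.* Otherwise, the Zariski closure of $\mathbb R\Delta$ has a component $W\subset\Delta$ of codimension at most $2$. By Lemma 3.1, all the points $\sigma_j(q)$ are regular. By the observation above, they are the only preimages of $\pi(q)$. Hence $\pi(q)\notin\Delta$, which is a contradiction. $\square$

Let $\Omega\subset S$ be the complement of the preimage of $\mathbb R\Delta$. By Proposition 3.2, it is connected and simply connected. So the part of $\Sigma^+$ over $\Omega$ consists of $N$ copies of $\Omega$, which we call *sheets*.

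## 4. Contracted divisors in the case of threefolds

In this section and the next, $n=3$. A *quadric fibration* is a smooth proper morphism from a Zariski open subset of $X$ to a curve, whose fibers are quadric surfaces in $\mathbb P$.

We need two classical theorems.

* **Fulton–Hansen** [5]. If the secant variety of a smooth $n$-fold has dimension $2n+1$, then its tangent variety has dimension $2n$.
* **Segre** [12] (see also [11]). An irreducible $k$-fold swept out by a $(2k-3)$-dimensional family of lines is a linear space, a quadric, or the union of a one-parameter family of $(k-1)$-dimensional linear spaces.

**Proposition 4.1.** *There are finitely many real quadric fibrations on $X$ with the following property. Let $W$ be a four-dimensional component of the Zariski closure of $\mathbb R\Delta$, let $p$ be a generic real point of $W$, and let $B\subset\mathbb P$ be a small ball centered at $p$. Then each component of $\psi^{-1}(B)$ maps to $B$ either isomorphically or as the blow-up of $W\cap B$. In the second case, all its chords over $p$ lie in a real fiber of one of these fibrations.*

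*Proof.* Take a generic real point $q\in E$ over $p$. By Lemma 3.1 and the observation after it, it suffices to study a germ $\sigma=\sigma_j$ which is a local isomorphism.

The germ $\sigma(E)$ lies in an irreducible component $\mathcal D$ of the critical divisor. We have $\psi(\mathcal D)=W$, and the real points of $\mathcal D$ are Zariski dense. There are finitely many such components, so we may assume that $(\xi,p)=\sigma(q)$ is a generic point of $\mathcal D$.

*Step 1. The variety $W$ is a scroll.* By Lemma 2.1(a), $\mathcal D$ is the preimage of a five-dimensional family $R$ of chords. The chords supported on a surface form a family of dimension at most four. Hence the ends of the chords of $R$ fill $X$, and $X\subset W$. Since $W\ne X$, a generic line $\langle\xi\rangle$ is not contained in $X$, so these lines form a five-dimensional family. By the Fulton–Hansen theorem, $R$ is not the family of all tangent chords. Thus $\xi=\{x,y\}$ with $x\ne y$.

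Since $N>0$, the variety $W\supset X$ spans $\mathbb P^7$. By Segre's theorem, it is a union of $3$-spaces. At a generic point of $W$, the second fundamental form is non-zero and vanishes on the directions of all lines in $W$. These directions therefore lie on a quadric in $\mathbb P^3$ which contains a plane. So the surface of directions given by $R$ is a union of planes.

It follows that the lines of $R$ lie in an irreducible one-parameter family of $3$-spaces $\mathbb P(U_t)\subset W$. Let

$$\varphi:U_t\to V_{\mathbb C}/U_t$$

be the derivative of this family. Let $Q_t$ be the union of the two-dimensional components of $X\cap\mathbb P(U_t)$. By a dimension count, $x$ and $y$ are generic points of components of $Q_t$ for a generic $t$, and the surfaces $Q_t$ sweep out $X$. At a generic point $x'$ of a component which moves with $t$, we have

$$
(T_{x'}+U_t)/U_t=\langle\varphi(x')\rangle .
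\tag{4}
$$

*Step 2. The map $\varphi$ is invertible.* First we check that every component of $Q_t$ moves. A fixed component would be a plane contained in all the $\mathbb P(U_t)$. By (4), a generic projective tangent space of $X$ would then lie in a $4$-space with this plane, and so would meet it at least in a line. Any two such tangent spaces would intersect, contrary to $N>0$.

Thus (4) holds for $x$ and $y$. In the same way, the tangent space $T_pW$ to the cone over $W$ contains $U_t$, and $T_pW/U_t=\langle\varphi(p)\rangle$.

The image of $d\psi$ at $(\xi,p)$ equals the image of $d\pi$ at $q$. The latter is spanned by $T_pW$ and the normal direction $q$. By Lemma 2.1(a) and (4), this direction lies in $\operatorname{im}\varphi/\langle\varphi(p)\rangle$. But $q$ is a generic normal direction, and only finitely many of our $3$-spaces contain $p$. Hence $\varphi$ is surjective, and so invertible.

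*Step 3. The $Q_t$ are the fibers of a fibration.* By Step 2, $U_t\cap U_{t'}=0$ for $t'\ne t$ close to $t$. Therefore $Q'\cdot Q''\cdot H=0$ for any components $Q',Q''$ of $Q_t$, where $H$ is the hyperplane class. Two distinct surfaces in a $3$-space meet in a curve, so $Q_t$ is irreducible.

The same equality shows that distinct generic surfaces $Q_t$ are disjoint. By Zariski's main theorem and generic smoothness, they are the fibers of a smooth proper morphism defined on an open subset of $X$. The family $R$ is the closure of the smooth variety of chords contained in these fibers. Since $R$ is real, so is the fibration. Since $\xi$ is real, so are $Q_t$ and $U_t$.

*Step 4. Lifting $\psi$ to $Y$.* Let $F$ be the set of points $(\eta,p)\in\Sigma$ with $\eta\subset Q_t$. At each point of $F$, the image of $d\psi$ contains $T_{x'}$ for an end $x'$ of $\eta$. For a tangent chord, one sees this by varying its direction. By Step 3, formula (4) now holds at all points of $Q_t$. Since $x'\ne p$, it shows that this image is not tangent to $W$.

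Hence, near $F$, the ideal of $W$ pulls back to the ideal of the smooth divisor $\mathcal D$. So $\psi$ lifts near $F$ to a map $\tilde\psi$ into $Y$ which is transverse to $E$, and

$$
\tilde\psi(\eta,p)=\varphi(\langle\eta\rangle)/\langle\varphi(p)\rangle\in\pi^{-1}(p).
\tag{5}
$$

The same applies when $p$ is replaced by a generic point of $\mathbb P(U_t)$.

*Step 5. The surface $Q_t$ is a quadric.* Let $\ell$ be a generic real line in $\mathbb P(U_t)$, let $p'$ be a generic real point of $\ell$, and let $\eta\subset\ell\cap Q_t$ be a chord. By (5), the point $q'=\tilde\psi(\eta,p')$ is real, and Lemma 3.1 applies to it. The point $(\eta,p')$ is a limit of values of one of the germs at $q'$, so it is real. Thus every pair of points of $\ell\cap Q_t$ is invariant under conjugation.

If $\deg Q_t\ge3$, this forces all points of $\ell\cap Q_t$ to be real. But then $Q_t$ contains only finitely many lines. So it has a non-real point $x'$ such that the real line $x'\bar x'$ is not contained in $Q_t$, and all nearby real lines also have non-real intersections with $Q_t$. This is a contradiction. Also $\deg Q_t\ne1$, because $\langle\xi\rangle\not\subset X$. Hence $\deg Q_t=2$.

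Each line through $p$ in $\mathbb P(U_t)$ now contains exactly one chord of $Q_t$. By (5), $\tilde\psi$ maps a neighborhood of $F$ in $\mathcal D$ bijectively, and hence isomorphically, onto a neighborhood of $\pi^{-1}(p)$ in $E$. By transversality, it is an isomorphism between neighborhoods of $F$ in $\Sigma$ and of $\pi^{-1}(p)$ in $Y$. So the component of $\psi^{-1}(B)$ containing $\sigma(q)$ is the blow-up of $W\cap B$. $\square$

**Corollary 4.2.** *Let $a$ be a generic point of $L$, and let $b\in L\setminus\{a\}$ satisfy $T_a\cap T_b\ne0$. Then either the line $ab$ is contained in $X$, or $b$ lies on the fiber through $a$ of one of the fibrations of Proposition 4.1. In particular, $a$ and $b$ belong to the same component of $L$.*

*Proof.* Decompose the set of pairs $(a,b)$ of distinct points of $L$ with $T_a\cap T_b\ne0$ into finitely many connected Nash manifolds $M$. We may discard those whose first projection is not Zariski dense in $X$.

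For a remaining $M$, consider the union of the real lines $ab$ with $(a,b)\in M$. It lies in $\mathbb R\Delta$, and its Zariski closure is irreducible and contains $X$. If this closure is $X$, then the lines lie in $X$. Otherwise it is a fourfold $W$ as in Proposition 4.1. Then the pairs contained in fibers of our fibrations are dense in $M$. By properness, the assertion follows for all pairs in $M$ such that $a$ lies in the domains of all the fibrations.

Finally, the real locus of a line or of a quadric surface is connected. $\square$

## 5. Proof of Theorem 1

**Part (a).** By Lemma 2.2, it is enough to show that each component of $\Sigma^+$ contains exactly one sheet. The sheets are dense and their complement is semialgebraic. So it suffices to check that two different sheets cannot be adjacent along a hypersurface.

Suppose that they are. Let $\mathcal D\ne Z$ be an irreducible divisor of $\Sigma$ in which a piece of this hypersurface is Zariski dense. By Proposition 3.2, $\dim\psi(\mathcal D)\le4$. Hence $\mathcal D$ is critical and comes from a five-dimensional family of chords. As in Step 1 above, $\psi(\mathcal D)\supset X$.

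Suppose first that $\psi(\mathcal D)=X$. Then $X$ is covered by a family of lines of dimension at least three, in which the real lines are Zariski dense. A generic line $\ell$ of this family has normal bundle $\mathcal O(k_1)\oplus\mathcal O(k_2)$ in $X$, where $0\le k_i\le1$ and $k_1+k_2\ge1$. If $k_1+k_2=2$, then $X$ contains a four-dimensional family of lines, so $X$ is linear and $N=0$. Hence $-K_X\cdot\ell=3$. This number is odd, so the loop $\mathbb R\ell$ reverses the orientation of $L$, which is impossible.

Thus $\psi(\mathcal D)$ is a fourfold $W$ as in Proposition 4.1. A generic point of our hypersurface then lies on the exceptional divisor of the blow-up of a real ball along a submanifold of codimension three. The complement of this divisor is connected and lies over $\Omega$. So both sides of the hypersurface belong to the same sheet.

We conclude that each component of $\Sigma^+$ has degree one. Lemma 2.2 gives the value of $N$, and (2) gives the linking numbers.

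**Part (b).** Suppose first that $L$ is disconnected. Let $A$ be a component of $L$, and let $b$ be a generic point of another component. By Corollary 4.2, $T_a\cap T_b=0$ for all $a\in A$. So the projection $V\to V/T_b$ induces a local diffeomorphism from each lift of $A$ to $S^3$. This map is a covering, hence a diffeomorphism. It commutes with the antipodal map, so $A$ is $\mathbb{RP}^3$ if it has one lift and $S^3$ if it has two.

Now let $L$ be connected. Since $N\ge2$, Part (a) gives $(r,s)=(0,1)$. We must show that the lift $\Lambda=\Lambda_1\cong L$ is a sphere.

The link $L$ contains no real line, since it has two lifts. So every smooth real quadric surface in $X$ with real points is an ellipsoid. A non-zero real effective divisor on an ellipsoid has positive self-intersection. Hence two distinct fibers $Q,Q'$ of our fibrations cannot pass through the same real point, because $Q'|_Q$ would have self-intersection zero.

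By Corollary 4.2, for generic $a\in\Lambda$ the points $b\in\Lambda$ with $T_a\cap T_b\ne0$ therefore lie in a set $C_a$ which is either $\{a\}$ or a smooth $2$-sphere through $a$. The projection from $T_a$ gives a local diffeomorphism

$$\tau_a:\Lambda\setminus C_a\to S^3.$$

We claim that $\tau_a$ is injective. Choose coordinates $(\Psi_1,\Psi_2)\in\mathbb R^4\times\mathbb R^4$ on $V$ near the vector $a$ in which the cone over $\Lambda$ is $\{\Psi_2=0\}$. For $x,y$ on this cone with $x$ near $a$, put

$$
\Theta_\varepsilon(x,y)=\big(\Psi_1(x+\varepsilon y),\ \varepsilon^{-1}\Psi_2(x+\varepsilon y)\big).
$$

This family extends smoothly to $\Theta_0(x,y)=(\Psi_1(x),d_x\Psi_2(y))$, which is a local diffeomorphism at $(a,b)$ whenever $b\notin C_a$. If $\tau_a(b)=\tau_a(b')$ with $b\neq b'$, then $\Theta_0(a,b)=\Theta_0(a,b')$ after rescaling $b'$. So, for small $\varepsilon>0$, an open set of vectors $x+\varepsilon y$ has two preimages in $\Sigma_{11}$. This contradicts the fact that $\Sigma_{11}$ contains only one sheet.

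Next we show that $C_a$ separates $\Lambda$ for some generic $a$. The regular part of $\Sigma_{11}$ maps diffeomorphically onto an open subset of $S$ containing $\Omega$, so it is simply connected. Hence the ends of its chords can be ordered continuously. This gives a locally constant function $o(a,b)=-o(b,a)\in\{\pm1\}$ on the pairs with $T_a\cap T_b=0$.

Take a generic triple $a_1,a_2,a_3$. If all three sets $\Lambda\setminus C_{a_i}$ were connected, then $o(a_i,a_j)$ would depend only on $i$. We would obtain three pairwise opposite signs, which is absurd.

So some $2$-sphere $C_a$ cuts $\Lambda$ into two parts, each of which embeds in $S^3$. By Alexander's theorem, a smooth $2$-sphere in $S^3$ bounds a ball on each side. Hence both parts are balls, and $\Lambda\cong S^3$.

**Part (c).** Two links with the same $(r,s)$ are embeddings of the same oriented $3$-manifold $M$. They are homotopic, because a map $M\to\mathbb{RP}^7$ is determined up to homotopy by its class in $H^1(M;\mathbb Z_2)$. Perturb the trace of a homotopy to an immersion $M\times I\to\mathbb{RP}^7\times I$ with transverse double points. Each double point has a sign. It also has a type, namely the unordered pair of lifts whose traces meet over it, taken modulo the antipodal map.

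For $i\ne j$, the intersection number of the traces of $\Lambda_i$ and $\Lambda_j$ is the difference of their linking numbers at the two ends. By (a), it is zero. So the signs of the double points of type $\{i,j\}$ add up to zero. For the types $\{i,i\}$, we arrange the same by inserting local double points of suitable signs [14].

Two double points of the same type are joined by a Whitney circle which lifts to a loop in $S\times I$ and is therefore contractible. If their signs are opposite, the Whitney trick [14] removes both. In this way we obtain a smooth concordance between the two links. By Hudson's theorem [6], concordant embeddings of codimension at least three are ambient isotopic. $\square$

## 6. Proof of Theorem 2

**The construction.** Write $V=\mathbb R^n\times\mathbb R^n\times\mathbb R^2$, and denote the determinant on $\mathbb R^2$ by $[\ ,\ ]$. For $x\in\mathbb C^n$ and $y\in\mathbb C$, put

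$$
f(t)=\big(\operatorname{Re}(1+it)^{s+1},\ \operatorname{Im}(1+it)^{s+1}\big),\qquad
\iota_t(x,y)=(x,\ tx,\ yf(t)),
$$

where Re and Im are applied to the coefficients. Regarded as forms of degree $s+1$, the components of $f$ have no common zero on $\mathbb P^1$. We orient $V$ so that

$$
\det(\iota_t\oplus\iota_{t'})=(t'-t)^n\,[f(t),f(t')].
\tag{6}
$$

The maps $\iota_t$ define a morphism to $\mathbb P$ from the rational normal scroll of type $(1,\dots,1,s+1)$, which is a $\mathbb P^n$-bundle over $\mathbb P^1$. This morphism is an embedding away from the section $x=0$. That section is the full preimage of the line $\mathbb P(0\times0\times\mathbb C^2)$.

For real $t$, the function $\theta(t)=(s+1)(\arctan t+\pi/2)$ is the argument of $f(t)$ up to an additive constant. Choose $t_1<\dots<t_D$ so that

$$
\theta(t_j)=\pi\Big(k_j+\frac j{D+1}\Big),\qquad k_j=\min(\lfloor j/2\rfloor,s).
$$

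By (6),

$$
\operatorname{sign}\det(\iota_{t_i}\oplus\iota_{t_j})=(-1)^{k_i+k_j}\qquad(i\ne j).
\tag{7}
$$

For $j>2s$, take $t_j^*$ slightly greater than $t_j$, and put

$$P(t)=-\prod_{j=1}^D(t-t_j),\qquad g(t)=\prod_{j>2s}(t-t_j^*).$$

Let $g_1,\dots,g_n$ be pairwise coprime real polynomials of degree $r$ close to $g$. Define $X$ in the scroll by

$$
g_1(t)x_1^2+\dots+g_n(t)x_n^2=P(t)\,y^2 .
\tag{8}
$$

The coefficients in (8) have simple and pairwise distinct zeros, so $X$ is smooth and irreducible. It meets the section $x=0$ at the $D$ points $t=t_j$, which we call *poles*. By (7), the poles have distinct images in $\mathbb P$. At a pole, $X$ is tangent to the fiber of the scroll. Hence $X$ embeds in $\mathbb P$. Its class on the scroll is $2H+(r-2)F$, where $F$ is a fiber, so its degree is $2(n+s+1)+r-2=D+2n$.

To describe $L=\mathbb RX$, replace all the $g_k$ by $g$. The equation becomes $|x|^2/y^2=P/g$, and its real locus is smooth. Over each segment $[t_{2i-1},t_{2i}]$ with $i\le s$, this locus is an $n$-sphere. The sphere has two poles and two lifts, $y>0$ and $y<0$. On each segment $[t_j,t_j^*]$, the function $P/g$ increases from $0$ to $\infty$ without critical points. So over this segment the locus is a graph $t=t(x:y)$ over $\mathbb{RP}^n$, with one pole and one lift. There are no other real points, and this description persists for $L$.

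Orient $L$ so that at the $j$-th pole its orientation is $(-1)^{k_j}$ times the one given by $\iota_{t_j}$. This is consistent on each sphere: the coordinates $x$ give opposite orientations at its two poles, and $k_{2i}=k_{2i-1}+1$. By (7), every chord joining two poles has local writhe $+1$.

**An upper bound for $N$.** Let $p=(u,v,\omega)$ be generic, and put

$$h(t)=[\omega,f(t)],\qquad \beta(t,t')=\frac{[f(t),f(t')]}{t'-t}.$$

The polynomial $\beta$ is symmetric of bidegree $(s,s)$. If $(t'-t)\beta\ne0$, then $p=\iota_t(x,y)+\iota_{t'}(x',y')$ has a unique solution, in which

$$
x=\frac{t'u-v}{t'-t},\qquad y=\frac{h(t')}{(t'-t)\beta}.
$$

Thus the ordered chords through $p$ correspond to those common zeros of

$$
G(t,t')=\beta^2\sum_k g_k(t)(t'u_k-v_k)^2-P(t)h(t')^2\quad\text{and}\quad G^*(t,t')=G(t',t)
$$

which lie off the curve $(t'-t)\beta=0$. We read these formulas homogeneously on $\mathbb P^1\times\mathbb P^1$, where $G$ has bidegree $(D,2s+2)$.

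Only finitely many chords pass through $p$. So a common component of $G$ and $G^*$ would be the diagonal or a component of $\beta=0$. The diagonal is excluded because $G(t_1,t_1)\ne0$. On the curve $\beta=0$ we have $G=-P(t)h(t')^2$, and this curve has no horizontal or vertical components. Hence there is no common component.

Since $G=G^*$ on the diagonal, the diagonal contributes at least $D+2s+2$ to their intersection number. There are also $s(s+1)$ points with $t\ne t'$ and $h(t)=h(t')=0$. At these points $\beta=0$, so both $G$ and $G^*$ vanish to order at least two. By Bézout's theorem,

$$
2N\le D^2+(2s+2)^2-(D+2s+2)-4s(s+1),\qquad\text{that is,}\qquad N\le\binom D2+s+1.
\tag{9}
$$

**The degrees of the $\Sigma_{ij}$.** We compute them at points $p=(0,0,\omega)$ which do not lie on $L$. The equation $p=\iota_t(x,y)+\iota_{t'}(x',y')$ implies that either $t=t'$ or $x=x'=0$.

Different components of $L$ lie over disjoint segments. So the chords through $p$ which join different components are exactly the pairs of poles on different components. Therefore

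$$\sum_{i<j}\deg\Sigma_{ij}=\binom D2-s.$$

Now consider the lift $y>0$ of the sphere over $[t_{2i-1},t_{2i}]$, and take $\omega=f(t_{2i-1})+f(t_{2i})$. On this segment, $f(t)$ turns through an angle strictly between $\pi$ and $2\pi$, and $\omega$ lies in the complementary sector. So there is no solution with $t=t'$ and $y,y'>0$. The only preimage of $p$ is the chord joining the two poles. By antipodal symmetry, each of the $2s$ components $\Sigma_{ii}$ has degree one. Hence the $\Sigma_{ij}$, including those with $i=j$, have total degree $\binom D2+s$.

**The last chord.** We claim that $\Sigma_0$ contains a regular point of positive local writhe. If $s>0$, take the difference of the two poles of a lift of a sphere.

If $s=0$, then $f=(1,t)$. The cone over a component is parametrized by $z\mapsto\iota_{t(z)}z$, where $z=(x,y)$ and $t(z)$ is homogeneous of degree zero. Modulo the tangent space at the pole $t_j$ of this component, the parametrization is $z\mapsto(t(z)-t_j)z$. Its Jacobian is $(t(z)-t_j)^{n+1}$. Comparison with (6) shows that a generic chord joining the pole to another point of the same component is positive. This proves the claim.

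Choose a generic point of $S$ near the image of this regular point. It has a positive preimage in $\Sigma_0$, and the signs of its preimages in the $\Sigma_{ij}$ add up to $\binom D2+s$. By (9), it has exactly $\binom D2+s+1$ preimages, and all of them are positive. Thus

$$w_\lambda(L)=N=\binom D2+s+1.\qquad\square$$

## References

1. D. Agostini, M. Kummer, *Ulrich sheaves, the arithmetic writhe and algebraic isotopies of space curves*, arXiv:2307.07543.
2. C. Ciliberto, M. Mella, F. Russo, *Varieties with one apparent double point*, J. Algebraic Geom. **13** (2004), 475–512.
3. W. L. Edge, *The number of apparent double points of certain loci*, Proc. Cambridge Philos. Soc. **28** (1932), 285–299.
4. T. Ekholm, *The complex shade of a real space and its applications*, arXiv:math/0104060.
5. W. Fulton, J. Hansen, *A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings*, Ann. of Math. **110** (1979), 159–166.
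6. J. F. P. Hudson, *Concordance, isotopy, and diffeotopy*, Ann. of Math. **91** (1970), 425–448.
7. M. Kummer, C. Le Texier, M. Manzaroli, *Real-fibered morphisms of del Pezzo surfaces and conic bundles*, arXiv:2101.08703.
8. M. Kummer, E. Shamovich, *Real fibered morphisms and Ulrich sheaves*, J. Algebraic Geom. **29** (2020), 167–198.
9. G. Mikhalkin, S. Orevkov, *Maximally writhed real algebraic links*, Invent. Math. **216** (2019), 125–152.
10. G. Mikhalkin, S. Orevkov, *On osculating framing of real algebraic links*, arXiv:1812.01563.
11. E. Rogora, *Varieties with many lines*, Manuscripta Math. **82** (1994), 207–226.
12. B. Segre, *Sulle $V_n$ contenenti più di $\infty^{n-k}$ $S_k$*, I, II, Atti Accad. Naz. Lincei Rend. (8) **5** (1948), 193–197, 275–280.
13. O. Viro, *Encomplexing the writhe*, Amer. Math. Soc. Transl. Ser. 2, **202** (2001), 241–256.
14. H. Whitney, *The self-intersections of a smooth $n$-manifold in $2n$-space*, Ann. of Math. **45** (1944), 220–246.
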